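\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ovt}{\mathbin{\bar{\otimes}}}
\DeclareMathOperator*{\Lim}{Lim}

\begin{document}

\title[Strong solidity via the Poisson kernel]{Strong solidity of free Bogoljubov crossed products via the Poisson kernel}
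\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Houdayer and Shlyakhtenko proved that the crossed product of $L(\F_\infty)$ by a mixing free Bogoljubov action of $\Z$ is strongly solid, and that in the weakly mixing case every MASA has an amenable normalizer. We give a short proof of both theorems, based on one explicit sequence of isometries built from Popescu's Poisson kernel. The proof uses neither the complete metric approximation property nor a malleable deformation. In the mixing case it uses no intertwining techniques either.
\end{abstract}

\maketitle

\section{Introduction}

Ozawa and Popa \cite{OP} discovered that in a free group factor, the normalizer of a diffuse amenable subalgebra always generates an amenable von Neumann algebra. This property, called \emph{strong solidity}, implies in particular Voiculescu's theorem that these factors have no Cartan subalgebra \cite{Vo}. Houdayer and Shlyakhtenko \cite{HS} then established it for a family of crossed products, some of which are not interpolated free group factors. The purpose of this note is to give a simpler proof of their two main theorems.

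Let $\pi$ be an orthogonal representation of a countable group $G$ on a separable real Hilbert space $H_\R \neq 0$. Write $\Gamma(H_\R, G, \pi)''$ for the crossed product of Voiculescu's free Gaussian algebra $\Gamma(H_\R)''$ by the free Bogoljubov action of $G$.

\begin{TheoremA}[\cite{HS}]
Suppose that $G = \Z$ and that the spectral measure of $\pi$ is non-atomic. Then $M = \Gamma(H_\R, \Z, \pi)''$ is a non-amenable ${\rm II_1}$ factor, and $\cN_M(A)''$ is amenable for every maximal abelian subalgebra $A \subset M$.
\end{TheoremA}

\begin{TheoremB}[\cite{HS}]
Suppose that $G = \Z$ and that $\pi$ is mixing. Then $M = \Gamma(H_\R, \Z, \pi)''$ is a strongly solid non-amenable ${\rm II_1}$ factor.
\end{TheoremB}

Our proof of strong solidity works for every countable amenable group $G$. For trivial $G$ it is a self-contained proof of the theorem of Ozawa and Popa.

The proof in \cite{HS} starts from the complete metric approximation property of $M$ and the weak compactness theorem of \cite{OP}. It continues with a malleable deformation, transversality, weak containment of bimodules, and a theorem deducing intertwining from uniform convergence. For Theorem B it ends with Popa's control of normalizers under mixing actions. The results were extended in \cite{Ho, Ra, KV}, again by deformation/rigidity methods. A shorter route to strong solidity combines weak compactness with the Akemann--Ostrand property or with bi-exactness; see \cite[Section 3]{BC} for groups, and \cite{DP, Is} for von Neumann algebras. That route has two separate inputs: completely bounded approximations to obtain weak compactness, and a nuclearity or exactness argument to reach amenability.

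Here a single elementary lemma replaces both inputs. Let $\cT$ be the C$^*$-algebra generated by the left creation operators and the group unitaries. Lemma \ref{poisson} gives an explicit formula for normal unital completely positive maps
\[
\Theta_n : \B(L^2(M)) \to \cT
\]
which \emph{send $M$ into $M$}, preserve the trace, and converge to the identity on $M$. For an amenable subalgebra $P \subset M$, we use them twice.
\begin{enumerate}
\item The formula $x \otimes a^{\op} \mapsto \tau(\Theta_n(x) a)$ defines normal states on $M \ovt P^{\op}$. Their square roots give a state $\varphi$ on $\B(L^2(M))$ that witnesses weak compactness.
\item The state $\lim_n \varphi \circ \Theta_n$ is a hypertrace for $\cN_M(P)''$.
\end{enumerate}
For the second point, $\varphi$ has to annihilate the commutators of $\cT$ with the right multiplications by the generators of $M$. When $\pi$ is mixing these commutators are compact operators, so it is enough that $P$ be diffuse. Theorem B thus needs no dichotomy and no passage to corners, and it rests on textbook facts only. Theorem A needs in addition Popa's conjugacy criterion for MASAs.

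Several ingredients are borrowed. The Poisson kernel is due to Popescu \cite{Pop}, and we average it over F\o lner sets as in the usual proof of nuclearity of crossed products \cite[Section 4.2]{BO}. The passage from almost invariant normal states to $\varphi$ by square roots is that of \cite[Section 3]{OP}. The idea of showing that the normalizer centralizes $\varphi$ on a boundary C$^*$-algebra is taken from Boutonnet and Carderi \cite[Theorem 3.5]{BC}, whose argument is the closest to ours. Creation operators are a standard tool for the Akemann--Ostrand property, see \cite{Sh04, HIK}. Our contribution is the double use of the maps $\Theta_n$ and the direct proof that results from it.

Section \ref{prelim} fixes the notation and Section \ref{proofs} contains the proofs. In Section \ref{exotic} we recall how the factors with an exotic MASA are obtained from the two theorems.

\section{Preliminaries}\label{prelim}

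\subsection{Central functionals}

Let $(M, \tau)$ be a tracial von Neumann algebra, acting on $L^2(M)$ on the left. Subalgebras are unital. We write $\rho(y)$ for the right multiplication by $y \in M$, and $\Lim$ for the limit along a fixed free ultrafilter.

A functional $\psi$ on $\B(L^2(M))$ is \emph{$P$-central} if $\psi(aX) = \psi(Xa)$ for all $a \in P$ and all $X$. A von Neumann subalgebra $P \subset M$ is amenable if and only if some $P$-central state on $\B(L^2(M))$ extends $\tau$ (see \cite{Co} and \cite[Theorem 2.1]{OP}). We denote by $\cS(P)$ the set of $P$-central positive functionals $\psi$ on $\B(L^2(M))$ with $\psi|_M \leq \tau$.

For any positive functional $\psi$ with $\psi|_M \leq \tau$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
|\psi(Xy)| \leq \|X\| \|y\|_2, \qquad |\psi(yX)| \leq \|X\| \|y\|_2 \qquad (y \in M).
\end{equation}
The same bounds hold with $\rho(y)$ in place of $y$ if $\psi \circ \rho = \tau$.

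\subsection{Popa's criterion for MASAs}

The next result is needed only for Theorem A.

\begin{theo}[Popa, {\cite[Theorem A.1]{Po1}, \cite[Section 2]{Po2}}]\label{popa}
Let $A, B \subset (M, \tau)$ be MASAs and let $p \in A$ be a non-zero projection. At least one of the following holds.
\begin{enumerate}
\item There is a net of unitaries $w_k \in Ap$ such that $\|E_B(x w_k y)\|_2 \to 0$ for all $x, y \in M$.
\item There is a non-zero partial isometry $v \in M$ such that $vv^* \in Ap$, $v^*v \in B$ and $v^*Av = Bv^*v$.
\end{enumerate}
\end{theo}

This is usually stated for $p = 1$, so we recall the argument (see \cite[Theorems 2.3 and 2.5]{HV}). If (1) fails, the intertwining theorem for the abelian algebras $Ap$ and $B$ gives a projection $q \in B$, a unital $*$-homomorphism $\theta : Ap \to Bq$ and a non-zero partial isometry $v \in pMq$ with $av = v\theta(a)$ for $a \in Ap$. Then $vv^* \in Ap$, and $v^*v$ lies in $Q = \theta(Ap)' \cap qMq$. Every projection of $Q$ is equivalent to a projection of its MASA $Bq$ \cite[Corollary F.8]{BO}. After multiplying $v$ on the right by a partial isometry of $Q$, we thus have $v^*v \in B$. Now $v^*Av \subset Bv^*v$, and equality holds since $A$ is maximal abelian.

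\subsection{Free Bogoljubov crossed products}

We refer to \cite{VDN} for the free Gaussian functor. Let $\cF$ be the full Fock space of the complexification of $H_\R$, with vacuum vector $\Omega$, and let $P_\Omega$ be the projection onto $\C\Omega$. For $\xi \in H_\R$, let $\ell(\xi)$ and $r(\xi)$ be the left and right creation operators. The algebra $N = \Gamma(H_\R)'' \cong L(\F_{\dim H_\R})$ is generated by the operators $s(\xi) = \ell(\xi) + \ell(\xi)^*$, and its trace is the vacuum state. On $L^2(N) = \cF$, the right multiplication by $s(\xi)$ is $r(\xi) + r(\xi)^*$. For $k \geq 0$ and $\xi_1, \dots, \xi_k \in H_\R$, the Wick word
\begin{equation}\label{wick}
W(\xi_1, \dots, \xi_k) = \sum_{j = 0}^k \ell(\xi_1) \cdots \ell(\xi_j) \, \ell(\xi_{j+1})^* \cdots \ell(\xi_k)^*
\end{equation}
maps $\Omega$ to $\xi_1 \otimes \cdots \otimes \xi_k$. The Wick words span the unital algebra generated by the $s(\xi)$, because
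\[
s(\xi_0) W(\xi_1, \dots, \xi_k) = W(\xi_0, \dots, \xi_k) + \langle \xi_0, \xi_1 \rangle W(\xi_2, \dots, \xi_k).
\]

From now on $G$ is a countable amenable group, $M = N \rtimes G = \Gamma(H_\R, G, \pi)''$ and $B = L(G)$. We identify $L^2(M)$ with $\cF \otimes \ell^2(G)$ through $xu_h \mapsto x\Omega \otimes \delta_h$, and we write $\ell(\xi)$ for $\ell(\xi) \otimes 1$. The projection onto $L^2(B)$ is $e_B = P_\Omega \otimes 1$. With $\cF(\pi_g) = \bigoplus_{k \geq 0} \pi_g^{\otimes k}$, we have $u_g = \cF(\pi_g) \otimes \lambda_g$ and
\begin{align*}
\rho(u_g)(\zeta \otimes \delta_h) &= \zeta \otimes \delta_{hg}, \\
\rho(s(\xi))(\zeta \otimes \delta_h) &= (r(\pi_h \xi) + r(\pi_h \xi)^*)\zeta \otimes \delta_h.
\end{align*}

Let $M_0$ be the $*$-algebra generated by the $s(\xi)$ and the $u_g$. Let $\cT_0$ be the $*$-algebra generated by the $\ell(\xi)$ and the $u_g$, and let $\cT$ be its norm closure. Finally, let $\cD$ be the set of self-adjoint operators
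\[
D = P_\Omega \otimes f, \qquad f(h) = \langle \pi_h \xi', \xi \rangle \qquad (\xi, \xi' \in H_\R),
\]
where $f$ acts on $\ell^2(G)$ by multiplication.

\begin{lem}\label{commutator}
For $T \in \cT_0$ and $y \in M_0$, the commutator $[T, \rho(y)]$ is a finite sum of operators $S D x \rho(z)$ with $S \in \B(L^2(M))$, $D \in \cD$ and $x, z \in M$.
\end{lem}

\begin{proof}
On $\cF$ we have $[\ell(\xi)^*, r(\xi') + r(\xi')^*] = \langle \xi', \xi \rangle P_\Omega$. So the only non-zero commutators between generators are
\[
[\ell(\xi)^*, \rho(s(\xi'))] = -[\ell(\xi), \rho(s(\xi'))] = P_\Omega \otimes f \in \cD.
\]
By the Leibniz rule, applied first to $\rho(y)$ and then to $T$, the commutator $[T, \rho(y)]$ is a sum of terms $S D T' \rho(z)$ with $T' \in \cT_0$. By \eqref{wick}, there is $x \in M_0$ such that $T'^*$ and $x^*$ agree on $\Omega \otimes \delta_e$. Both commute with every $\rho(u_g)$, so $e_B T' = e_B x$ and $DT' = Dx$.
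\end{proof}

\section{Proof of Theorems A and B}\label{proofs}

\subsection{The Poisson kernel}

For $\zeta \in L^2(M)$ and $X \in \B(L^2(M))$, let $\zeta \otimes X : L^2(M) \to L^2(M) \otimes L^2(M)$ be the operator $\zeta' \mapsto \zeta \otimes X\zeta'$. Let $\cE$ be the norm closed linear span of all these operators, and $\cE_\cT$ that of the ones with $X \in \cT$.

\begin{lem}\label{poisson}
There are isometries $V_n \in \cE_\cT$ such that the maps
\[
\Theta_n : \B(L^2(M)) \to \cT, \qquad \Theta_n(X) = V_n^* (X \otimes 1) V_n,
\]
send $M$ into $M$ and satisfy $\tau(\Theta_n(y)) = \tau(y)$ and $\|\Theta_n(y) - y\|_2 \to 0$ for all $y \in M$.
\end{lem}

\begin{proof}
Let $(\varepsilon_i)$ be an orthonormal basis of $H_\R$ and put $\ell_i = \ell(\varepsilon_i)$. Fix $0 < t < 1$ and an integer $d \leq \dim H_\R$. Let $C$ be $t$ times the projection onto the span of $\varepsilon_1, \dots, \varepsilon_d$. For a possibly empty word $I = i_1 \cdots i_k$ in the letters $1, \dots, d$, put $\ell_I = \ell_{i_1} \cdots \ell_{i_k}$ and $\zeta_I = \ell_I \Omega \otimes \delta_e$. The Poisson kernel is
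\[
K = \sum_I t^{|I|} \, \zeta_I \otimes \Delta \ell_I^*, \qquad \text{where } \Delta = \Big(1 - t^2 \sum_{i \leq d} \ell_i \ell_i^*\Big)^{1/2} \in \cT.
\]
The vectors $\zeta_I$ are orthonormal. The operators $Q_k = t^{2k} \sum_{|I| = k} \ell_I \ell_I^*$ satisfy $Q_0 = 1$, $\|Q_k\| \leq t^{2k}$ and
\[
\sum_{|I| = k} t^{2k} \ell_I \Delta^2 \ell_I^* = Q_k - Q_{k+1}.
\]
Hence the series converges in norm to an isometry $K \in \cE_\cT$. Removing the first letter of $I$ shows that $(\ell(\xi)^* \otimes 1) K = K \ell(C\xi)^*$. Therefore \eqref{wick} gives
\[
K^* (W(\xi_1, \dots, \xi_k) \otimes 1) K = W(C\xi_1, \dots, C\xi_k).
\]
Moreover $K^*(xu_g \otimes 1)K = 0$ for $x \in N$ and $g \neq e$, since the $\zeta_I$ lie in $\cF \otimes \delta_e$.

For a finite non-empty set $F \subset G$, put
\[
V = |F|^{-1/2} \sum_{g \in F} (u_g \otimes 1) K u_g^* \in \cE_\cT, \qquad \Theta(X) = V^*(X \otimes 1)V \in \cT.
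\]
With $C_g = \pi_g C \pi_g^{-1}$, the last two observations yield
\begin{equation}\label{formula}
\Theta\big(W(\xi_1, \dots, \xi_k) u_h\big) = \frac{1}{|F|} \sum_{g \in F \cap hF} W(C_g \xi_1, \dots, C_g \xi_k) u_h.
\end{equation}
So $V$ is an isometry, and $\Theta$ maps $M_0$ into $M_0$ and preserves $\tau$ there. Since $\Theta$ is normal, the same is true on $M$. By the Schwarz inequality, $\Theta|_M$ is a contraction for $\|\cdot\|_2$.

Let $F$ run through a F\o lner sequence $(F_n)$. For each $n$, choose $t$ and $d$ such that $\|C_g \varepsilon_i - \varepsilon_i\| \leq 1/n$ for all $g \in F_n$ and $i \leq n$. By \eqref{formula}, the resulting maps $\Theta_n$ converge to the identity in $\|\cdot\|_2$ on $M_0$, and hence on $M$.
\end{proof}

For $y \in M$, put $Z_n(y) = (y \otimes 1)V_n - V_n y$. Expanding the product, we see that $Z_n(y)^* Z_n(y)$ belongs to $M$ and that
\begin{equation}\label{estimate}
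\tau\big(Z_n(y)^* Z_n(y)\big) = 2 \operatorname{Re} \tau\big(y^*(y - \Theta_n(y))\big) \longrightarrow 0.
\end{equation}

\subsection{The key result}

\begin{theo}\label{key}
Let $P \subset M$ be an amenable von Neumann subalgebra such that
\begin{equation}\label{star}
\psi(x^* D^2 x) = 0 \quad \text{for all } \psi \in \cS(P),\ x \in M,\ D \in \cD. \tag{$\star$}
\end{equation}
Then $\cN_M(P)''$ is amenable.
\end{theo}

\begin{proof}
We begin with weak compactness, for which \eqref{star} is not needed.

\begin{claim}\label{claim1}
There is a $P$-central state $\varphi$ on $\B(L^2(M))$ that is invariant under $\Ad(u\rho(u^*))$ for all $u \in \cN_M(P)$ and satisfies $\varphi(x) = \varphi(\rho(x)) = \tau(x)$ for all $x \in M$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim1}]
Let $\psi$ be a $P$-central state extending $\tau$. Let $\cK$ be its GNS space, and write $[X] \in \cK$ for the class of $X$. By centrality, $[X] \cdot a = [Xa]$ defines a right action of $P$ on $\cK$, which is normal by \eqref{cs}. So $M \ovt P^{\op}$ acts normally on $L^2(M) \otimes \cK$. The map $\zeta \otimes X \mapsto \zeta \otimes [X]$ extends to a linear contraction $U \mapsto [U]$ from $\cE$ to $L^2(M) \otimes \cK$, with
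\[
\langle (x \otimes a^{\op}) [U], [U] \rangle = \psi\big(U^*(x \otimes 1) U a\big) \qquad (x \in M,\ a \in P).
\]
Indeed, this identity is immediate for finite sums, and it gives $\|[U]\|^2 = \psi(U^*U) \leq \|U\|^2$. In particular, the vector $[V_n]$ defines a \emph{normal} state $\mu_n$ on $M \ovt P^{\op}$ with
\[
\mu_n(x \otimes a^{\op}) = \tau(\Theta_n(x) a).
\]

Let $u \in \cN_M(P)$. The unit vectors $[(u \otimes 1)V_n]$ and $[V_n u]$ define the states
\[
x \otimes a^{\op} \mapsto \mu_n(u^*xu \otimes a^{\op}) \quad \text{and} \quad x \otimes a^{\op} \mapsto \mu_n(x \otimes (uau^*)^{\op}).
\]
By \eqref{estimate}, the distance between these vectors tends to $0$. Hence $\|\mu_n \circ \gamma_u - \mu_n\| \to 0$, where $\gamma_u$ is the automorphism $x \otimes a^{\op} \mapsto uxu^* \otimes (uau^*)^{\op}$.

Let $\eta_n \in L^2(M) \otimes L^2(P^{\op})$ be the positive square root of the density of $\mu_n$ with respect to $\tau \otimes \tau$, and put
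\[
\varphi(X) = \Lim_n \langle (X \otimes 1)\eta_n, \eta_n \rangle.
\]
Since $\eta_n$ is self-adjoint and $\mu_n(x \otimes 1) = \tau(x)$, we have $\varphi(x) = \varphi(\rho(x)) = \tau(x)$. The Powers--St\o rmer inequality gives $\|\gamma_u(\eta_n) - \eta_n\|_2 \to 0$. As $\gamma_u$ acts on $L^2(M) \otimes L^2(P^{\op})$ as the tensor product of $u\rho(u^*)$ with a unitary, $\varphi$ is invariant under $\Ad(u\rho(u^*))$. Finally, for a unitary $a \in P$, the unitary $w = a \otimes (a^*)^{\op}$ satisfies $\mu_n(w) = \tau(\Theta_n(a)a^*) \to 1$. So $\|w\eta_n - \eta_n\|_2 \to 0$, and $\varphi$ is invariant under $\Ad(a)$.
\end{proof}

\begin{claim}\label{claim2}
We have $\varphi(uT) = \varphi(Tu)$ for all $u \in \cN_M(P)$ and $T \in \cT$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim2}]
We may assume that $T \in \cT_0$. The unitary $c = u\rho(u^*)$ satisfies $\varphi(cX) = \varphi(Xc)$ for all $X$. Taking $X = \rho(u)T$, we get
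\[
\varphi(uT) - \varphi(Tu) = L(u^*), \qquad \text{where } L(y) = \varphi\big(\rho(u) [T, \rho(y)] u\big).
\]
We show that $L = 0$ on $M$. Since $L(y) = \varphi(\rho(u) T u \rho(y)) - \varphi(\rho(yu) T u)$, the version of \eqref{cs} for $\rho$ gives $|L(y)| \leq 2\|T\| \|y\|_2$. So it suffices to treat $y \in M_0$. By Lemma \ref{commutator}, $L(y)$ is then a sum of terms $\varphi(S D x \rho(z))$ with $D \in \cD$, $x, z \in M$ and $\|z\| \leq 1$. The functional $\varphi_z = \varphi(\rho(z)^* \cdot \rho(z))$ belongs to $\cS(P)$, because $\rho(z)$ is a contraction that commutes with $M$. Thus, by \eqref{star},
\[
|\varphi(S D x \rho(z))|^2 \leq \|S\|^2 \varphi_z(x^* D^2 x) = 0. \qedhere
\]
\end{proof}

Now put $\Phi = \Lim_n \varphi \circ \Theta_n$. This is a state on $\B(L^2(M))$ that extends $\tau$. For $y \in M$ we have $\Theta_n(Xy) - \Theta_n(X)y = V_n^*(X \otimes 1)Z_n(y)$. So the Cauchy--Schwarz inequality and \eqref{estimate} give the first of the identities
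\[
\Phi(Xy) = \Lim_n \varphi(\Theta_n(X) y), \qquad \Phi(yX) = \Lim_n \varphi(y \Theta_n(X)),
\]
and the second follows by taking adjoints. Since $\Theta_n(X) \in \cT$, Claim \ref{claim2} shows that $\Phi(Xy) = \Phi(yX)$ for $y \in \cN_M(P)$. By linearity and \eqref{cs}, this extends to all $y \in \cN_M(P)''$. Hence $\cN_M(P)''$ is amenable.
\end{proof}

\subsection{Proof of Theorem A}

Let $G = \Z$ and assume that the spectral measure of $\pi$ is non-atomic. By convolution, so is that of $\pi^{\otimes k}$ for every $k \geq 1$. In particular, $\pi^{\otimes k}$ has no non-zero invariant vector.

\begin{lem}\label{factor}
The algebra $B$ is a MASA, and $M$ is a non-amenable ${\rm II_1}$ factor.
\end{lem}

\begin{proof}
The fixed space of $u_1 \rho(u_1^*) = \cF(\pi_1) \otimes 1$ is $L^2(B)$, so $B' \cap M = B$. If $b = \sum_h b_h u_h \in B$ commutes with $s(\xi)$, then $b_h(\pi_h \xi - \xi) = 0$ for all $h$. For $\xi \neq 0$ this forces $b_h = 0$ whenever $h \neq 0$, because $\pi$ has no eigenvector. So $M$ is a factor. It contains $N \cong L(\F_\infty)$ and is therefore non-amenable.
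\end{proof}

Let $A \subset M$ be a MASA. By Theorem \ref{key}, we only have to check \eqref{star} for $A$. Fix $\psi \in \cS(A)$, $D = P_\Omega \otimes f \in \cD$ and $x \in M$ with $\|x\| \leq 1$, and put $X = x^*D^2x$.

Choose a maximal family $(v_i)_{i \geq 1}$ of partial isometries as in Theorem \ref{popa}(2) whose left supports $p_i = v_i v_i^* \in A$ are pairwise orthogonal. Put $p_0 = 1 - \sum_{i \geq 1} p_i$. By \eqref{cs} and centrality, $\psi(X) = \sum_{i \geq 0} \psi(p_i X p_i)$. We show that every term vanishes.

\smallskip
\emph{The terms with $i \geq 1$.} For $b \in B$, the element $a = v_i b v_i^* \in A$ satisfies $av_i = v_i b$ and $v_i^* a = b v_i^*$. Hence $\psi_i = \psi(v_i \cdot v_i^*)$ belongs to $\cS(B)$, and so its restriction to $1 \otimes \ell^\infty(\Z)$ is translation invariant. The function $f^2$ is a matrix coefficient of $\pi^{\otimes 2}$. By the mean ergodic theorem, $\frac{1}{m}\sum_{g = 1}^m f^2(\,\cdot + g) \to 0$ uniformly. Therefore $\psi_i(1 \otimes f^2) = 0$. Since $N$ commutes with $1 \otimes f^2$, the seminorm
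\[
y \mapsto \psi_i\big(y^* (1 \otimes f^2) y\big)^{1/2}
\]
vanishes on every $Nu_g$. It is bounded by a multiple of $\|y\|_2$, so it vanishes on $M$. Taking $y = xv_i$ and using $D^2 \leq 1 \otimes f^2$, we get $\psi(p_i X p_i) = 0$.

\smallskip
\emph{The term with $i = 0$.} Assume that $p_0 \neq 0$. By maximality, Theorem \ref{popa}(1) holds for $p_0$. Given $m \geq 1$, we can therefore choose successively unitaries $w_1, \dots, w_m \in Ap_0$ such that the elements $b_{jk} = E_B(x w_j w_k^* x^*)$ satisfy $\|b_{jk}\|_2 \leq 1/m$ for $j \neq k$. Put $Y_j = w_j^* x^* e_B x w_j$ and $Y = \frac{1}{m}\sum_j Y_j$. Then $Y_j Y_k = w_j^* x^* e_B b_{jk} x w_k$, so \eqref{cs} gives $|\psi(Y_j Y_k)| \leq 1/m$ for $j \neq k$. By centrality,
\[
\psi(p_0 x^* e_B x p_0)^2 = \psi(Y)^2 \leq \psi(Y^2) \leq 2/m.
\]
As $m$ is arbitrary and $D^2 \leq \|f\|_\infty^2 e_B$, we get $\psi(p_0 X p_0) = 0$. \qed

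\subsection{Proof of Theorem B}

Let $G$ be any countable amenable group and let $\pi$ be mixing, which means that its matrix coefficients lie in $c_0(G)$. Then every $D \in \cD$ is a compact operator.

Let $P \subset M$ be diffuse and amenable, and let $\psi \in \cS(P)$. On the compact operators, $\psi = \Tr(h \,\cdot\,)$ for a positive trace class operator $h$, which commutes with $P$. The eigenspaces of $h$ for non-zero eigenvalues are finite dimensional normal $P$-modules, and a diffuse algebra has none. So $h = 0$ and \eqref{star} holds. By Theorem \ref{key}, $\cN_M(P)''$ is amenable, and $M$ is strongly solid.

For $G = \Z$, a mixing representation has no eigenvector. Its spectral measure is thus non-atomic, and Lemma \ref{factor} shows that $M$ is a non-amenable ${\rm II_1}$ factor. \qed

\section{The exotic MASA}\label{exotic}

The applications in \cite{HS} follow from Theorems A and B exactly as they do there, and we recall the deduction only for completeness. It relies on the following consequence of free entropy theory (\cite[Corollary 7.6]{Vo}, \cite[Proposition 9.2]{Sh99}): for every MASA $A$ of an interpolated free group factor $Q$, the $A$-bimodule $L^2(Q)$ is not disjoint from the coarse bimodule $L^2(A) \otimes L^2(A)$.

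\begin{cor}[{\cite[Corollaries A and B]{HS}}]
Let $G = \Z$, and suppose that the spectral measure of $\bigoplus_{k \geq 1} \pi^{\otimes k}$ is non-atomic and singular. Then $M$ has no Cartan subalgebra and is not an interpolated free group factor. If $\pi$ is also mixing, then $M$ is strongly solid.
\end{cor}

\begin{proof}
The unitary $\zeta \mapsto u_1 \zeta u_1^*$ has singular spectral measure on $L^2(M)$, where it equals $\cF(\pi_1) \otimes 1$. On $L^2(B) \otimes L^2(B)$ its spectral measure is the Lebesgue measure. These two bimodules over the MASA $B$ are therefore disjoint, so $M$ is not an interpolated free group factor. The other assertions follow from Theorems A and B.
\end{proof}

Mixing representations with this spectral property are exhibited in \cite[Section 4]{HS}.

\end{document}
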